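\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\agg}{\widehat{\mathsf f}}
\newcommand{\ind}{\mathbf 1}

\title{The critical temperature of aggregation\\ with exponential weights in regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the aggregate with exponential weights in regression with an arbitrary random design. The noise is subgaussian with parameter $\sigma$, and the $M$ functions to be aggregated are within uniform distance $Q$ of the regression function. At every temperature $T\ge 4(Q^2+\sigma^2)$ we prove an oracle inequality with leading constant one and remainder $T\log M/(n+1)$. This range is exact: at any smaller temperature the worst-case excess risk is of order $\sqrt{(\log M)/n}$, as for empirical risk minimization. Then we fix the law of the noise. For every non-lattice subgaussian law, the critical temperature is $4(Q^2+v)$, where $v$ is the variance, and this can fail for lattice laws. Finally, some choice of temperature achieves the optimal rate of aggregation if and only if the noise has an exponential moment.
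\end{abstract}

\section{Introduction}

\subsection{Motivations}

Let $F$ be a set of $M$ functions, called a dictionary, and suppose that we observe $n$ noisy values of a regression function $f_0$ at random points. The aggregation problem is to construct an estimator whose risk exceeds $\min_{f\in F}\norm{f-f_0}^2$ by as little as possible. The optimal order of this excess is $(\log M)/n$, see \cite{Tsy}.

One of the simplest candidates is the aggregate with exponential weights $\agg$, which averages the functions of $F$ with weights proportional to $\exp(-nR_n(f)/T)$. Here $R_n$ is the empirical risk and $T>0$ is the temperature. Ga\"iffas and Lecu\'e \cite[Theorem~4]{GL} proved that, if the noise is symmetric and subgaussian and $\norm{f-f_0}_\infty\le Q$ on $F$, then for any $a>0$
\begin{equation}\label{eq:GL}
E\norm{\agg-f_0}^2\le(1+a)\min_{f\in F}\norm{f-f_0}^2+(C+T)\frac{(\log n)^{1/2}\log M}{n},
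\end{equation}
where $C$ depends on $a$, $Q$ and the noise level. All their adaptive results go through this inequality. It loses the factor $(\log n)^{1/2}$ and, more seriously, the factor $1+a$. Because of the latter, it does not distinguish $\agg$ from empirical risk minimization, whose excess risk they show to be of order $\sqrt{(\log M)/n}$ in the worst case \cite[Theorem~3]{GL}.

The optimal rate is known for other procedures, such as exponential weights averaged over all sample sizes \cite{Cat,JRT} and $Q$-aggregation \cite{LR}. It is also known for $\agg$ when the design is fixed: $T\ge4\sigma^2$ suffices for Gaussian noise \cite{LB,DT}, and other noise laws are treated in \cite{DT,Dal}. For a random design, Lecu\'e and Mendelson \cite{LM} proved that $\agg$ is suboptimal in expectation when $T$ is below a small constant, and asked what happens at large constant temperatures. H{\o}gsgaard, Rebeschini and Wegel \cite{HRW} recently answered this question for bounded data. If the responses and the dictionary take values in $[0,b]$ and $T\ge4b^2$, the excess risk is at most $T\log M/(n+1)$. This is the closest result to ours. It does not cover the model of \cite{GL}, or even Gaussian noise. It also leaves open the temperatures between the constant of \cite{LM} and $4b^2$.

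In Section~\ref{sec:main} we determine the worst-case rate of $\agg$ at every fixed temperature, for subgaussian noise. The transition between $\sqrt{(\log M)/n}$ and $(\log M)/n$ occurs exactly at $T=4(Q^2+\sigma^2)$. The upper bound of \cite{HRW} for the squared loss is the case $\sigma=0$, and we show that their constant $4b^2$ cannot be lowered. In Section~\ref{sec:law} we ask which features of the noise law determine the transition. Section~\ref{sec:examples} returns to adaptive estimation, and the proofs are in Sections~\ref{sec:proofs} and~\ref{sec:lemmas}. All results are in expectation. This is unavoidable, since $\agg$ is suboptimal in deviation at every temperature \cite{LM,HRW}.

\subsection{The model}

The pairs $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ are i.i.d. in $\mathcal X\times\R$, where $\mathcal X$ is any measurable space, and
\[
Y=f_0(X)+\xi,\qquad E[\xi\mid X]=0.
\]
We observe $D_n=((X_i,Y_i))_{i\le n}$. We write $\norm g^2=E[g(X)^2]$ and $R_n(f)=n^{-1}\sum_{i\le n}(Y_i-f(X_i))^2$. The dictionary is a jointly measurable family $F=\{f_\lambda:\lambda\in\Lambda\}$. Throughout the paper, $Q>0$ is fixed and
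\begin{equation}\label{eq:Q}
\sup_{x}|f_\lambda(x)-f_0(x)|\le Q\qquad\text{for all }\lambda\in\Lambda .
\end{equation}

\begin{assumption}[$S_\sigma$]
Almost surely, $E[e^{t\xi}\mid X]\le e^{\sigma^2t^2/2}$ for all $t\in\R$.
\end{assumption}

The model of \cite{GL} satisfies this assumption, our $\sigma$ being their $\sigma b_\varepsilon$. We do not assume that the noise is symmetric, and we assume nothing on the law of $X$.

\section{Aggregation with subgaussian noise}\label{sec:main}

\subsection{Definition of the aggregate}

\begin{definition}
Given a probability $\pi$ on $\Lambda$ and $T>0$, the aggregate with exponential weights is
\[
\agg=\int f_\lambda\,\widehat\pi_n(d\lambda),\qquad
\widehat\pi_n(d\lambda)\propto\exp\big(-nR_n(f_\lambda)/T\big)\,\pi(d\lambda).
\]
When $\Lambda$ is finite, $\pi$ is uniform unless we say otherwise.
\end{definition}

The excess risk of $\agg$ is $E\norm{\agg-f_0}^2-\min_{f\in F}\norm{f-f_0}^2$. For $M\ge2$, let $\cE_{n,M}(T)$ be its supremum over all designs, all $f_0$, all dictionaries of at most $M$ functions satisfying \eqref{eq:Q}, and all noises satisfying $(S_\sigma)$. Let $\cE^\nu_{n,M}(T)$ be the same supremum when the noise is independent of $X$ and has a given centered law $\nu$. Both quantities are at most $Q^2$.

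\subsection{Upper bounds}

Our main result is the following. We denote by $K(\rho,\pi)$ the Kullback--Leibler divergence.

\begin{theorem}\label{thm:oracle}
Assume $(S_\sigma)$ and let $T\ge T^*:=4(Q^2+\sigma^2)$. For every $n$ and every prior $\pi$,
\[
E\norm{\agg-f_0}^2\le\inf_\rho\Big\{\int\norm{f_\lambda-f_0}^2\rho(d\lambda)+\frac{T\,K(\rho,\pi)}{n+1}\Big\},
\]
where $\rho$ runs over the probabilities on $\Lambda$. In particular, for a dictionary of $M$ functions,
\[
E\norm{\agg-f_0}^2\le\min_{f\in F}\norm{f-f_0}^2+\frac{T\log M}{n+1}.
\]
The inequality in $(S_\sigma)$ is only needed for $|t|\le7Q/T$.
\end{theorem}

The last sentence shows that the theorem also covers subexponential noise. The proof starts with the leave-one-out reduction of \cite{HRW}. There, the reduction is completed by an inequality that holds for each value of the left-out response. That inequality is false for large responses. We replace it by Lemma~\ref{lem:one}, which holds on average over the noise.

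\begin{remark}
Suppose that $Y$ and the dictionary take values in $[0,b]$. Regard $(X,Y)$ as the covariate and put $f_0(x,y)=y$. Then $\sigma=0$, $Q=b$ and $\norm{f-f_0}^2=E(Y-f(X))^2$, so Theorem~\ref{thm:oracle} gives the bound of \cite{HRW} for $T\ge4b^2$.
\end{remark}

At an arbitrary temperature, a standard exponential moment argument removes the factor $(\log n)^{1/2}$ from \eqref{eq:GL}. We record this because it gives the upper bound below $T^*$.

\begin{proposition}\label{prop:allT}
Assume $(S_\sigma)$. For any $T>0$, any $a>0$ and any dictionary of $M$ functions,
\[
E\norm{\agg-f_0}^2\le(1+a)\Big[\min_{f\in F}\norm{f-f_0}^2+\Big(T+\frac{(1+a)T^*}{2a}\Big)\frac{\log M}{n}\Big].
\]
\end{proposition}

\subsection{Suboptimality below the critical temperature}

The next lower bounds hold for each noise law separately. The examples use the uniform design on $[0,1]$.

\begin{theorem}\label{thm:lower}
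Let $\nu$ be a centered law.
\begin{enumerate}
\item[(i)] Suppose that $\nu$ has variance $v<\infty$, and let $T_0<4(Q^2+v)$. There are $c>0$ and $n_0$, depending on $\nu$, $Q$ and $T_0$, such that for all $n\ge n_0$, $M\ge2$ and $T\le T_0$,
\[
\cE^\nu_{n,M}(T)\ge c\min\Big(1,\sqrt{\frac{\log M}{n}}\Big).
\]
\item[(ii)] For all $n\ge1$, $M\ge2$ and $T>0$, with $c_0=1/600$,
\[
\cE^\nu_{n,M}(T)\ge c_0\min\Big(Q^2,\frac{T\log M}{n}\Big).
\]
\end{enumerate}
\end{theorem}

Two functions whose risks differ by about $n^{-1/2}$ are already the source of the lower bound in \cite{LM}. What is new in (i) is the exact range of temperatures and the dependence on $M$. Part (ii) is a version, for arbitrary noise, of the noiseless example in \cite[Proposition~1]{HRW}.

\begin{corollary}\label{cor:rate}
If $T\ge T^*$, then for all $n\ge1$ and $M\ge2$,
\[
c_0\min\Big(Q^2,\frac{T\log M}{n}\Big)\le\cE_{n,M}(T)\le\min\Big(Q^2,\frac{T\log M}{n+1}\Big).
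\]
If $T<T^*$, there are $c,C,n_0$, depending on $T$, $Q$ and $\sigma$, such that for all $n\ge n_0$ and $M\ge2$,
\[
c\min\Big(1,\sqrt{\frac{\log M}{n}}\Big)\le\cE_{n,M}(T)\le C\min\Big(1,\sqrt{\frac{\log M}{n}}\Big).
\]
The last lower bound also holds for responses and dictionaries with values in $[0,b]$, whenever $T<4b^2$.
\end{corollary}

There is therefore no intermediate regime. Just below $T^*$, the worst-case rate of $\agg$ is already that of empirical risk minimization. The last sentence of the corollary closes the gap left in \cite{HRW}.

\section{About the law of the noise}\label{sec:law}

The value $T^*$ is a worst case over a class of noises. For a single centered law $\nu$ with variance $v$, define
\[
T_c(\nu):=\inf\Big\{T>0:\ \sup_{n\ge1,\,M\ge2}\frac{n\,\cE^\nu_{n,M}(T)}{\log M}<\infty\Big\},
\]
with $\inf\emptyset=\infty$. If $\nu$ satisfies $(S_\sigma)$, Theorems~\ref{thm:oracle} and~\ref{thm:lower} give
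\[
4(Q^2+v)\le T_c(\nu)\le4(Q^2+\sigma^2).
\]
The two sides agree for Gaussian, Rademacher and uniform noise. In general, however, $\sigma^2$ can be much larger than $v$.

\subsection{Non-lattice noise}

We call $\nu$ non-lattice if its support is not contained in any set $\alpha+\beta\mathbb Z$. For such laws the variance gives the right value.

\begin{theorem}\label{thm:univ}
Let $\nu$ be a centered non-lattice law with variance $v$, and let $T>4(Q^2+v)$. Assume that $Ee^{\tau|\xi|}<\infty$ for some $\tau>4Q/T$. Then there is $C=C(\nu,Q,T)$ such that
\[
\cE^\nu_{n,M}(T)\le C\,\frac{\log M}{n}\qquad\text{for all }n\ge1,\ M\ge2.
\]
Consequently, $T_c(\nu)=4(Q^2+v)$ for every non-lattice $\nu$ such that $Ee^{|\xi|/(2\sqrt v)}<\infty$.
\end{theorem}

The second statement follows from the first and from Theorem~\ref{thm:lower}, because $4Q/T<Q/(Q^2+v)\le1/(2\sqrt v)$. It applies to all non-lattice subgaussian laws, and also to the Laplace and centered exponential laws.

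The proof draws several independent functions from the weights, and shows that their differences at a design point carry little information on the noise at that point. This use of replicas is inspired by the stochastic stability identities for spin glasses \cite{AC}. The argument yields an approximate periodicity, which forces constancy when $\nu$ is non-lattice. That hypothesis cannot be dropped.

\begin{proposition}\label{prop:lattice}
For any $Q,v,T>0$ there is a symmetric law $\nu$ on three points, with variance $v$, such that $\liminf_n\sqrt n\,\cE^\nu_{n,2}(T)>0$.
\end{proposition}

\subsection{Heavy tails}

We can also say exactly when exponential weights can be tuned to be optimal, even if the temperature may depend on $n$ and $M$.

\begin{theorem}\label{thm:tails}
For a centered law $\nu$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Ee^{\tau|\xi|}<\infty$ for some $\tau>0$.
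\item[(b)] $T_c(\nu)<\infty$.
\item[(c)] There are $C$ and temperatures $T_{n,M}$ such that $\cE^\nu_{n,M}(T_{n,M})\le C(\log M)/n$ for all $n\ge1$ and $M\ge2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some questions about individual laws remain open. We do not compute $T_c(\nu)$ for general lattice laws, or for non-lattice laws whose exponential moments are too weak for Theorem~\ref{thm:univ}. That theorem also leaves out the endpoint $T=4(Q^2+v)$, and its constant, obtained by compactness, is not explicit.
\end{remark}

\section{Examples of adaptive results}\label{sec:examples}

In this section we assume $(S_\sigma)$ and $\norm{f_0}_\infty\le L$. All functions are truncated to $[-L,L]$, so that $Q=2L$, and we take $T=4(4L^2+\sigma^2)$.

\subsection{Aggregation of penalized empirical risk minimizers}

As in \cite[Section~4]{GL}, compute a countable family $(\bar f_\lambda)$ of penalized empirical risk minimizers on the first $n-\ell$ observations, and aggregate them using the last $\ell$. Applying Theorem~\ref{thm:oracle} conditionally on the first part of the sample gives
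\[
E\norm{\agg-f_0}^2\le\inf_\lambda\Big\{E\norm{\bar f_\lambda-f_0}^2+\frac{T\log(1/\pi(\lambda))}{\ell+1}\Big\}.
\]
Adaptation thus costs no multiplicative factor. For $M$ estimators with uniform prior and a target rate $n^{-2/(2+\beta)}$, the remainder is negligible as soon as $\ell\gg n^{2/(2+\beta)}\log M$. If $M$ is polynomial in $n$, a vanishing fraction of the sample is enough for the weights.

\subsection{Classes of arbitrary polynomial entropy}

Let $\cF_1,\cF_2,\dots$ be seminormed spaces whose unit balls have sup-norm $\delta$-entropy at most $D_k\delta^{-\beta_k}$, with any $\beta_k>0$. For $i,j,k\ge1$, spread prior mass $2^{-i-j-k}$ uniformly over a minimal $2^{-i}$-cover of the ball of radius $2^j$ in $\cF_k$. Suppose that $f_0\in\cF_k$, write $\beta=\beta_k$, and choose $j$ with $1+|f_0|_{\cF_k}\le2^j\le2(1+|f_0|_{\cF_k})$. Without splitting the sample, Theorem~\ref{thm:oracle} gives
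\begin{align*}
E\norm{\agg-f_0}^2&\le\min\Big(4L^2,\ \inf_{i\ge1}\Big\{4^{-i}+T\,\frac{D_k2^{(i+j)\beta}+i+j+k}{n+1}\Big\}\Big)\\
&\le C\,(1+|f_0|_{\cF_k})^{2\beta/(2+\beta)}\,n^{-2/(2+\beta)},
\end{align*}
where $C$ depends on $k,D_k,\beta,L$ and $\sigma$. This is the rate obtained in \cite[Theorem~2]{GL} for penalized minimizers when $\beta<2$. For mixtures over nets it is classical \cite{YB}, and we include it only as an illustration.

\section{Proofs of the main results}\label{sec:proofs}

We put $g_\lambda=f_\lambda-f_0$ and
\[
\ell_i(\lambda):=g_\lambda(X_i)^2-2g_\lambda(X_i)\xi_i=(Y_i-f_\lambda(X_i))^2-\xi_i^2 .
\]
Then $E\ell_i(\lambda)=\norm{g_\lambda}^2$ and $\widehat\pi_n\propto\exp(-\sum_{i\le n}\ell_i/T)\,\pi$. For a probability $q$ on $[-Q,Q]$ and $s\in\R$, define the probability
\[
q_s(dg)\propto e^{2gs-g^2}q(dg).
\]
The tools (A)--(D) are recalled in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
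Dividing $Y$, $f_0$ and the dictionary by $\sqrt T$, we may assume that $T=1$. Let $N=n+1$. Let $q$ be the image of $\widehat\pi_n$ under $\lambda\mapsto g_\lambda(X_N)$, and let $r$ be its mean. Then $q$ is a function of $(D_n,X_N)$, and $Er^2=E\norm{\agg-f_0}^2$. The image of $\widehat\pi_N$ under the same map is $q_{\xi_N}$.

Since $\widehat\pi_N$ is a symmetric function of the $N$ observations, (A) gives, for every $\rho$,
\[
E\int\ell_N\,d\widehat\pi_N=\frac1N\,E\int\sum_{i\le N}\ell_i\,d\widehat\pi_N\le\int\norm{g_\lambda}^2\rho(d\lambda)+\frac{K(\rho,\pi)}N .
\]
Hence
\begin{equation}\label{eq:loo}
E\norm{\agg-f_0}^2\le\int\norm{g_\lambda}^2\rho(d\lambda)+\frac{K(\rho,\pi)}N+\cD,
\end{equation}
where
\[
\cD:=E\Big[r^2-\int(g^2-2g\xi_N)\,q_{\xi_N}(dg)\Big].
\]
So far we have only used that the noise is centered. The next lemma, applied conditionally on $(D_n,X_N)$, shows that $\cD\le0$.

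\begin{lemma}\label{lem:one}
Let $Q^2+\sigma^2\le1/4$, and let $\xi$ be centered with $Ee^{t\xi}\le e^{\sigma^2t^2/2}$ for $|t|\le7Q$. For every probability $q$ on $[-Q,Q]$ with mean $r$,
\[
r^2\le E\int(g^2-2g\xi)\,q_\xi(dg).
\]
\end{lemma}

The lemma is proved in Section~\ref{sec:lemmas}. The bound for $M$ functions follows by taking for $\rho$ a point mass.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:allT}]
Let $s=2a/((1+a)T^*)$, so that $2s\sigma^2\le1$ and $1-sT^*/2=1/(1+a)$. By $(S_\sigma)$,
\[
E[e^{-s\ell_1(\lambda)}\mid X_1]\le e^{-y},\qquad y:=s(1-2s\sigma^2)g_\lambda(X_1)^2\in[0,sQ^2].
\]
We have $e^{-y}\le1-y(1-sQ^2/2)$ and $(1-2s\sigma^2)(1-sQ^2/2)\ge1-sT^*/2$. Therefore $Ee^{-s\ell_1(\lambda)}\le\exp(-s\norm{g_\lambda}^2/(1+a))$, and (B) yields
\[
E\max_\lambda\Big\{\frac{\norm{g_\lambda}^2}{1+a}-\frac1n\sum_{i\le n}\ell_i(\lambda)\Big\}\le\frac{\log M}{sn}.
\]
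By convexity, $\norm{\agg-f_0}^2\le\int\norm{g_\lambda}^2d\widehat\pi_n$. By (A), the expectation of $\int n^{-1}\sum_i\ell_i\,d\widehat\pi_n$ is at most $\min_\lambda\norm{g_\lambda}^2+T(\log M)/n$. These three bounds give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $X$ be uniform on $[0,1]$. Divide $[0,1]$ into $k$ intervals $I_1,\dots,I_k$ of equal length, and put $m=n/k$. Let $\zeta$ be the function equal to $1$ on the left half of each interval and to $-1$ on its right half.

\emph{Part (i).} Choose $a\in(0,Q)$ such that $\kappa^2:=a^2+v$ satisfies $4\kappa^2>T_0$, and put $\eta=(Q-a)/2$. Let $\phi$ and $\bar\Phi$ be the standard Gaussian density and tail function. Since $z\bar\Phi(z)/\phi(z)\to1$ as $z\to\infty$, we can fix $z_0>0$ such that
\[
J:=\int_{z_0}^{z_0+1}\Big(4\kappa z\bar\Phi(z)-\frac{T_0}\kappa\phi(z)\Big)dz>0 .
\]
For $z\in[z_0,z_0+1]$, put $\delta=z\eta\kappa/(a\sqrt m)$ and consider
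\[
f_0\equiv a,\qquad f_\omega=\omega_j(\eta\zeta+\delta)\ \text{ on }I_j,\qquad\omega\in\{-1,1\}^k.
\]
When $m$ is large we have $\delta\le\eta$, so \eqref{eq:Q} holds.

As $f_\omega^2$ does not depend on $\omega$, the weight of $\omega$ is proportional to $\exp(2\sum_j\omega_jU_j/T)$, where $U_j=\sum_{i:X_i\in I_j}(\eta\zeta(X_i)+\delta)Y_i$. Thus $\agg=\tanh(2U_j/T)(\eta\zeta+\delta)$ on $I_j$. The best element of the dictionary is $\omega=(1,\dots,1)$. The intervals play symmetric roles, so the excess risk is
\begin{equation}\label{eq:excess}
\Delta(z)=E\big[2a\delta(1-t_z)-(\eta^2+\delta^2)(1-t_z^2)\big],\qquad t_z:=\tanh(2U_1/T).
\end{equation}
We can write $U_1=\eta\kappa\sqrt m\,(A+zB)$, where
\[
A=\frac1{\kappa\sqrt m}\sum_{i:X_i\in I_1}\zeta(X_i)Y_i,\qquad B=\frac1{am}\sum_{i:X_i\in I_1}Y_i
\]
do not depend on $z$.

Consider any sequence of triples $(n,k,T)$ with $m\to\infty$ and $T\le T_0$. The variable $A$ is a sum of $n$ i.i.d. centered terms of variance $1/n$. Lindeberg's condition reduces to $E[Y^2\ind_{|Y|>\varepsilon\kappa\sqrt m}]\to0$, so $A$ converges in law to $N(0,1)$. Moreover $EB=1$ and $\operatorname{Var}B\le\kappa^2/(a^2m)$. Consequently $E(1-t_z)\to2\bar\Phi(z)$ for every $z$, and
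\begin{equation}\label{eq:first}
\sqrt m\int_{z_0}^{z_0+1}2a\delta\,E(1-t_z)\,dz\longrightarrow\eta\int_{z_0}^{z_0+1}4\kappa z\bar\Phi(z)\,dz .
\end{equation}
For the other term in \eqref{eq:excess}, note that $\partial_zt_z=2\eta\kappa\sqrt m\,B(1-t_z^2)/T$. Fix $\gamma\in(0,1)$. On the event $\{B\ge\gamma\}$,
\[
\sqrt m\int_{z_0}^{z_0+1}(1-t_z^2)\,dz\le\frac{T_0}{2\eta\kappa\gamma}\,(t_{z_0+1}-t_{z_0}).
\]
On the complement, which has probability $O(1/m)$ by Chebyshev's inequality, the left-hand side is at most $\sqrt m$. Taking expectations and limits, and then letting $\gamma\to1$, we get
\begin{equation}\label{eq:second}
\limsup\sqrt m\int_{z_0}^{z_0+1}E(1-t_z^2)\,dz\le\frac{T_0}{\eta\kappa}\int_{z_0}^{z_0+1}\phi(z)\,dz .
\end{equation}
Since $\delta\to0$ uniformly in $z$, \eqref{eq:excess}--\eqref{eq:second} show that $\liminf\sqrt m\int_{z_0}^{z_0+1}\Delta(z)\,dz\ge\eta J$.

The sequence was arbitrary. Hence there is $n_0$ such that, whenever $n/k\ge n_0$ and $T\le T_0$, some $z$ satisfies $\Delta(z)\ge\frac12\eta J\sqrt{k/n}$. We conclude by taking $k=\min(\lfloor\log_2M\rfloor,\lfloor n/n_0\rfloor)$.

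\emph{Part (ii).} Take $k=\lfloor\log_2M\rfloor\ge(\log M)/2$ and $a^2=\min(Q^2,T/m)$. Let $f_0=0$, and let $f_\omega=a\omega_j\zeta$ on $I_j$ for $\omega\in\{0,1\}^k$. The weights factorize again, and the excess risk is $a^2E\theta^2$, where
\[
\theta=\frac1{1+\exp((a^2N_1-2aS)/T)},\qquad N_1=\#\{i:X_i\in I_1\},\qquad S=\sum_{i:X_i\in I_1}\zeta(X_i)\xi_i .
\]
We have $P[N_1\le2m]\ge1/2$, and $S$ is symmetric given $N_1$. So $\theta\ge(1+e^2)^{-1}$ with probability at least $1/4$. The claim follows, since $8(1+e^2)^2<600$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The lower bounds are Theorem~\ref{thm:lower} with $\nu=N(0,\sigma^2)$. The upper bounds follow from $\cE_{n,M}(T)\le Q^2$, from Theorem~\ref{thm:oracle}, and from Proposition~\ref{prop:allT} with $a=\sqrt{(\log M)/n}$ when $\log M\le n$.

For the last assertion, use the example of part (i) with $\xi=0$, $Q=b$ and $a\ge b/2$. Add the constant $2\eta=b-a$ to $f_0$ and to every $f_\omega$, which does not change the excess risk. Then $Y\equiv b$, and the dictionary takes its values in $[0,4\eta]\subset[0,b]$.
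\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
We rescale so that $T=1$. Then $4(Q^2+v)<1$, and $Ee^{\tau|\xi|}<\infty$ for some $\tau>4Q$. We keep the notation of the proof of Theorem~\ref{thm:oracle} and write $\xi=\xi_N$. By \eqref{eq:loo}, it suffices to prove that $\cD\le C(\log M)/N$.

Let $m(s)$ and $V(s)$ be the mean and the variance of $q_s$. These random functions are independent of $\xi$. Differentiation gives $m'=2V$ and $V'=2\int(g-m)^3dq_s$, so that $|V'|\le4QV$. Put
\[
\Upsilon(s)=E[V(s)],\qquad\Gamma(s)=E[m(s)V(s)].
\]
Since $|m|\le Q$ and $V\le Q^2$, we have
\begin{equation}\label{eq:growth}
\Upsilon(s)\le e^{4Q|s|}\Upsilon(0),\qquad|\Gamma|\le Q\Upsilon,\qquad|\Upsilon'|\le4Q\Upsilon,\qquad|\Gamma'|\le6Q^2\Upsilon .
\end{equation}
We need two lemmas, both proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:quad}
If $Q\le1/2$, then $r^2\le m(0)^2+4Q^2V(0)$.
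\end{lemma}

\begin{lemma}\label{lem:replica}
Let $\chi$ be measurable with $|\chi|\le1$ and $E\chi(\xi)=0$, and let $a\in\R$ and $\varepsilon>0$. There is $C$, depending only on $a$, $\varepsilon$ and $Q$, such that for $G=\Upsilon$ and for $G=\Gamma$,
\[
\big|E[\chi(\xi)G(\xi+a)]\big|\le\varepsilon\,E\Upsilon(\xi)+C\,\frac{\log M}N .
\]
\end{lemma}

By definition, $\cD=E[r^2-m(\xi)^2-V(\xi)+2\xi m(\xi)]$. Use Lemma~\ref{lem:quad}, the identities $m'=2V$ and $(m^2)'=4mV$, and $E[\xi m(0)]=0$. This gives
\begin{equation}\label{eq:D}
\cD\le4Q^2\Upsilon(0)+E\Big[4\xi\int_0^\xi\Upsilon(s)\,ds-4\int_0^\xi\Gamma(s)\,ds-\Upsilon(\xi)\Big].
\end{equation}
By \eqref{eq:growth}, the integrand is bounded in absolute value by $C_1e^{\tau|\xi|}\Upsilon(0)$. In particular $\cD\le C_2\Upsilon(0)$ and $E\Upsilon(\xi)\le C_2\Upsilon(0)$, with constants depending only on $\nu$, $\tau$ and $Q$.

Suppose that the theorem is false. Then there is a sequence of designs, regression functions, dictionaries and sample sizes along which $N\cD/\log M\to\infty$. Along it, $N\Upsilon(0)/\log M\to\infty$ as well. By \eqref{eq:growth} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence on which
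\[
\Upsilon/\Upsilon(0)\to u,\qquad\Gamma/\Upsilon(0)\to w
\]
locally uniformly, where $u$ and $w$ are continuous and $u(0)=1$.

Divide the inequality of Lemma~\ref{lem:replica} by $\Upsilon(0)$, pass to the limit by dominated convergence, and let $\varepsilon\to0$. We obtain $E[\chi(\xi)u(\xi+a)]=0$ for every $a$ and every bounded centered $\chi$. Thus $u(\xi+a)$ is almost surely constant. By continuity, $u(s+a)=u(s'+a)$ for all $s,s'$ in the support of $\nu$ and all $a\in\R$. The periods of $u$ therefore form a closed subgroup of $\R$ containing all such differences $s-s'$. Since $\nu$ is non-lattice, this subgroup is $\R$, and $u\equiv1$. In the same way, $w$ is constant.

Dominated convergence in \eqref{eq:D} now gives
\[
\limsup\frac{\cD}{\Upsilon(0)}\le4Q^2+4v-4w(0)E\xi-1=4(Q^2+v)-1<0 .
\]
This is a contradiction, because $\cD$ is eventually positive along the sequence.
\end{proof}

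\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
For $K^2>v$, let $\xi$ take each of the values $\pm K$ with probability $v/(2K^2)$, and the value $0$ otherwise. The dictionary consists of the two constants $\pm\eta$, with $\eta=Q/2$. Let $f_0\equiv a_n$, where $na_n\in K(\mathbb Z+\frac12)$ and $a_n\sim\sqrt{v/n}$. Then $S=\sum_iY_i$ lies in $K(\mathbb Z+\frac12)$, and the excess risk is
\[
2a_n\eta\,E[1-\tanh(2\eta S/T)]-\eta^2E[\cosh^{-2}(2\eta S/T)].
\]
By the central limit theorem, the first term is equivalent to $4\eta\bar\Phi(1)\sqrt{v/n}$. By (D), for large $n$ the second is at most
\[
\frac{\eta^2}{\sqrt{nv}}\;K\sum_{j\in\mathbb Z}\cosh^{-2}\big(2\eta K(j+\tfrac12)/T\big).
\]
The factor $K\sum_j(\cdots)$ tends to $0$ as $K\to\infty$, so it suffices to fix $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Under (a), there are $\sigma,t_0>0$ such that $Ee^{t\xi}\le e^{\sigma^2t^2/2}$ for $|t|\le t_0$. Theorem~\ref{thm:oracle} applies with $T=\max(4(Q^2+\sigma^2),7Q/t_0)$, which gives (b). Clearly (b) implies (c).

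Assume now that (c) holds and (a) fails. By Theorem~\ref{thm:lower}(ii), for each $M$ we have $T_{n,M}\le T_0:=C/c_0$ once $n$ is large. After a change of sign, we may assume that $Ee^{\tau\xi}=\infty$ for all $\tau>0$. Fix
\[
0<\varepsilon<\min\Big(\frac Q{8T_0},\frac Q{648\,C}\Big).
\]
There are arbitrarily large $t$ such that $P[\xi\ge t]\ge e^{-\varepsilon t}$. Take such a $t$, put $m=t/Q$, and let
\[
U=\sum_{i=1}^{L}(2Q\xi_i-Q^2),
\]
where $L$ is a Poisson variable of mean $m$, independent of the $\xi_i$.

When $t$ is large, the law of large numbers shows that the event
\[
\Big\{L\ge1,\ \sum_{i=2}^L(2Q\xi_i-Q^2)\ge-\tfrac32Qt\Big\}
\]
has probability at least $1/2$. It is independent of $\xi_1$. Hence $P[U\ge x_1]\ge\frac12e^{-\varepsilon t}$ for $x_1=Qt/4$, provided also that $t\ge4Q$.

The function $\psi(x)=e^{x/(2T_0)}P[U\ge x]$ is upper semicontinuous. It is at most $1$ on $(-\infty,0]$, and $\psi(x_1)\ge1$ when $t$ is large. So its maximum over $(-\infty,x_1]$ is attained at some $x_0\in[0,x_1]$. Put $p_0=P[U\ge x_0]\ge\frac12e^{-\varepsilon t}$ and $h(x)=\min(1,e^{(x-x_0)/T_0})$. Since $\psi(x)\le\psi(x_0)$ for $x\le x_0$,
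\[
Eh(U)=\frac1{T_0}\int_{-\infty}^{x_0}e^{(x-x_0)/T_0}P[U\ge x]\,dx\le2p_0 .
\]
Let $k=\lceil1/p_0\rceil$, so that $1\le kp_0\le2$, and let $M=k+1\le4e^{\varepsilon t}$. For independent copies $U_1,\dots,U_k$ of $U$, the event
\[
\Omega=\Big\{\max_jU_j\ge x_0,\ \sum_jh(U_j)\le8\Big\}
\]
has probability at least $1-e^{-1}-\frac12>\frac18$, by Markov's inequality.

For $n\ge km$, take $X$ uniform on $[0,1]$, $f_0=0$, and the dictionary $\{0,Q\ind_{A_1},\dots,Q\ind_{A_k}\}$, where the $A_j$ are disjoint intervals of length $m/n$. The weight of $Q\ind_{A_j}$ is
\[
\theta_j=\frac{e^{U_j^n/T}}{1+\sum_le^{U_l^n/T}},\qquad U_j^n=\sum_{i:X_i\in A_j}(2Q\xi_i-Q^2),
\]
and the excess risk is $(Q^2m/n)\,E\sum_j\theta_j^2$. As $n\to\infty$, the numbers of design points in the $A_j$ converge in total variation to independent Poisson variables of mean $m$. Hence $(U_j^n)_j$ converges in total variation to $(U_j)_j$.

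If $(U_j^n)_j$ satisfies the two conditions defining $\Omega$ and $T\le T_0$, then, because $x_0\ge0$,
\[
(\max_j\theta_j)^{-1}\le1+\sum_lh(U_l^n)\le9 .
\]
It follows that
\[
\frac{Qt}{648}=\frac{Q^2m}{8\cdot81}\le\liminf_n\,n\,\cE^\nu_{n,M}(T_{n,M})\le C\log M\le C(\varepsilon t+\log4).
\]
By the choice of $\varepsilon$, this is impossible for large $t$.
\end{proof}

\section{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
For $g\in[-Q,Q]$, put
\[
h=g-r,\qquad\mu=g^2-r^2=h^2+2rh,\qquad x=2h\xi-\mu .
\]
Then $|h|\le1$ and $|\mu|\le1/4$. Let
\[
Z=\int e^x\,dq,\qquad A=\int xe^x\,dq,\qquad V=\int h^2dq\le Q^2-r^2\le\tfrac14 .
\]
Since $q_\xi=Z^{-1}e^xq$ and $E\xi=0$, the lemma says that $E[A/Z]\le0$. We prove two inequalities:
\begin{align}
A/Z&\le A+V^2&&\text{for every value of }\xi,\label{eq:denom}\\
E[xe^x]&\le-2rh-(Q^2-r^2)h^2&&\text{for every }g\in[-Q,Q].\label{eq:numer}
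\end{align}
Integrating \eqref{eq:numer} with respect to $q$ gives $EA\le-(Q^2-r^2)V\le-V^2$. Together with \eqref{eq:denom}, this proves the lemma.

\medskip
\emph{Proof of \eqref{eq:denom}.} If $Z\ge1$, Jensen's inequality gives $A\ge Z\log Z\ge0$, so $A/Z\le A$. Assume from now on that $Z<1$. With $u=r-\xi$, we have
\[
x=-2hu-h^2=u^2-(h+u)^2\le u^2 .
\]

We claim that $u^2<2$. Otherwise, $t=-2hu$ satisfies $h^2\le\min(1,t^2/8)$. The function $t-\log(1+t)=\int_0^ts(1+s)^{-1}ds$ is at least $t^2/8$ on $(-1,3]$, and therefore at least $9/8$ on $[3,\infty)$. Thus $e^x=e^{t-h^2}\ge1+t$ for $t>-1$, and this is trivial for $t\le-1$. Since $\int t\,dq=0$, we would get $Z\ge1$. The claim is proved, and so $x\le2$ for all $g$.

On $(-\infty,2]$ we have $x(e^x-1)\le4(e^x-1-x)$. Indeed, both sides vanish at $0$ together with their derivatives, and their second derivatives are $(2+x)e^x$ and $4e^x$. Integrate this inequality, using $\int x\,dq=-V$. With $d=1-Z>0$, we get $A\le3V-4d$. Also $Z\ge1+\int x\,dq\ge3/4$. Therefore
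\[
\frac AZ-A=\frac{Ad}Z\le\frac{(3V-4d)d}Z\le\frac43\cdot\frac{9V^2}{16}\le V^2 .
\]

\medskip
\emph{Proof of \eqref{eq:numer}.} Let $c=1+1/(2-\mu)\le11/7$. For all real $t$,
\begin{equation}\label{eq:major}
(t-\mu)e^t\le-\mu+(1-\mu)t+\frac{2-\mu}{c^2}\,(e^{ct}-1-ct).
\end{equation}
Indeed, the two sides agree to first order at $0$. Their second derivatives satisfy $(2-\mu+t)e^t\le(2-\mu)e^{ct}$, because $1+t/(2-\mu)\le e^{t/(2-\mu)}$.

Apply \eqref{eq:major} with $t=2h\xi$. As $|2ch|\le7Q$, we have $Ee^{ct}\le e^z$ with $z=2c^2h^2\sigma^2$. Hence
\[
E[xe^x]\le e^{-\mu}\Big(-\mu+4\sigma^2h^2\Big(1-\frac\mu2\Big)\frac{e^z-1}z\Big),
\]
where ratios such as $(e^z-1)/z$ are extended by continuity. Since $h^2\sigma^2\le4Q^2\sigma^2\le1/16$, we have $z\le5h^2\sigma^2\le5/16$, and
\[
\frac{e^z-1}z\le1+\frac z{2(1-z/3)}\le1+\frac35z\le1+\frac34h^2 .
\]
Put $\kappa=(1-e^{-\mu})/\mu=\int_0^1e^{-s\mu}ds\ge e^{-\mu/2}$. Using $1-\mu/2\le e^{-\mu/2}$, $4\sigma^2\le1$ and $\frac34e^{-\mu}\le\frac34e^{1/4}<1$, we obtain
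\[
4\sigma^2e^{-\mu}\Big(1-\frac\mu2\Big)\frac{e^z-1}z\le4\sigma^2e^{-3\mu/2}+\kappa h^2 .
\]
Now $2rh=\mu-h^2$ and $\mu(1-e^{-\mu})=\kappa h^2(g+r)^2$. It follows that
\[
E[xe^x]+2rh\le h^2(G-1),\qquad G:=\kappa\big((g+r)^2+h^2\big)+4\sigma^2e^{-3\mu/2}.
\]
Let $w=Q^2-r^2\ge0$. Since $(g+r)^2+h^2=2(g^2+r^2)=4Q^2+2\mu-4w$,
\[
G=4Q^2\kappa+4\sigma^2e^{-3\mu/2}+(2\mu-4w)\kappa .
\]
It remains to check that $G\le1-w$. Recall that $4Q^2+4\sigma^2\le1$.

If $\mu\ge0$, then $\frac12\le\kappa\le1$ and $\mu\le w$, so $G\le1-2w\kappa\le1-w$.

If $\mu=-y<0$, then $1\le\kappa\le e^{3y/2}$ and $y\kappa=e^y-1$, so
\[
G\le e^{3y/2}-2(e^y-1)-4w .
\]
The function $y\mapsto e^{3y/2}-2(e^y-1)$ equals $1$ at $0$, and it decreases on $[0,1/4]$ because $\frac32e^{1/8}<2$. So $G\le1-4w\le1-w$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Put $\mu=g^2-r^2$. Since $q\propto e^{g^2}q_0$ has mean $r$, we have $\int(g-r)e^\mu dq_0=0$. Moreover $0<(e^\mu-1)/\mu\le e^{Q^2-r^2}$. We also have $|r|e^{Q^2-r^2}\le Q$, because $ye^{-y^2}$ increases on $[0,1/2]$. Hence
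\[
2r(g-r)(e^\mu-1)=2r(g+r)\,\frac{e^\mu-1}\mu\,(g-r)^2\le4Q^2(g-r)^2 .
\]
Integrating with respect to $q_0$ gives $2r\delta\le4Q^2(V(0)+\delta^2)$, where $\delta=r-m(0)$. As $4Q^2\le1$, we conclude that $r^2-m(0)^2=2r\delta-\delta^2\le4Q^2V(0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replica}]
Let $\langle\cdot\rangle$ denote the average over independent indices $\lambda_1,\lambda_2,\dots$ drawn from $\widehat\pi_N$, and put $g_l=g_{\lambda_l}(X_N)$. Given the data, the $g_l$ are independent with law $q_\xi$. In particular $V(\xi)=\langle\frac12(g_1-g_2)^2\rangle$.

Let $W=V(\xi+a)$ and $j=0$ if $G=\Upsilon$, and let $W=m(\xi+a)V(\xi+a)$ and $j=1$ if $G=\Gamma$. By independence, $E[\chi(\xi)G(\xi+a)]=E[\chi(\xi)W]$. Since $q_{\xi+a}\propto e^{2ag}q_\xi$,
\[
W=Z^{-3}\Big\langle\tfrac12(g_1-g_2)^2\,g_3^{\,j}\,e^{2a(g_1+g_2+g_3)}\Big\rangle,\qquad Z=\langle e^{2ag_1}\rangle\in[e^{-2|a|Q},e^{2|a|Q}].
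\]
The bracket is bounded in absolute value by $V(\xi)$ times a constant depending on $a$ and $Q$. Approximate $Z^{-3}$ uniformly on the displayed interval by a polynomial in $Z$. Each power of $Z$ is an average over further independent indices. We thus find an integer $k$ and a bounded function $\Psi$ on $[-Q,Q]^k$, depending only on $a$, $\varepsilon$, $Q$ and $j$, such that
\begin{equation}\label{eq:poly}
|W-\langle H_N\rangle|\le\frac\varepsilon2V(\xi),
\end{equation}
where
\[
H_i(\lambda_1,\dots,\lambda_k):=\tfrac12\big(g_{\lambda_1}(X_i)-g_{\lambda_2}(X_i)\big)^2\,\Psi\big(g_{\lambda_1}(X_i),\dots,g_{\lambda_k}(X_i)\big).
\]

For a fixed $k$-tuple of indices, $H_i$ is a function of $X_i$ only. By (C), we have $E\exp(\pm t\chi(\xi_i)H_i-t^2H_i^2/2)\le1$ for every $t>0$. There are at most $M^k$ tuples, so (B) gives, for either sign,
\[
E\max_{\lambda_1,\dots,\lambda_k}\sum_{i\le N}\Big(\pm t\chi(\xi_i)H_i-\frac{t^2}2H_i^2\Big)\le k\log M .
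\]
The maximum dominates the average $\langle\cdot\rangle$, and $\widehat\pi_N$ is symmetric in the observations. Therefore
\[
\big|E[\chi(\xi)\langle H_N\rangle]\big|\le\frac t2E\langle H_N^2\rangle+\frac{k\log M}{tN}\le tQ^2\norm\Psi_\infty^2\,EV(\xi)+\frac{k\log M}{tN}.
\]
Choose $t$ such that $tQ^2\norm\Psi_\infty^2\le\varepsilon/2$, and combine this with \eqref{eq:poly} and $EV(\xi)=E\Upsilon(\xi)$.
\end{proof}

\appendix
\section{Some probabilistic tools}

The following facts are classical. For (A)--(C) see \cite{BLM}, and for (D) see \cite[Chapter~VII]{Pet}.

\begin{enumerate}
\item[(A)] \emph{Gibbs variational principle.} If $L$ is bounded and $p\propto e^{-L/T}\pi$, then $p$ minimizes $\rho\mapsto\int L\,d\rho+TK(\rho,\pi)$. In particular $\int L\,dp\le\int L\,d\rho+TK(\rho,\pi)$ for every $\rho$.
\item[(B)] \emph{Maximal inequality.} If $Ee^{W_j}\le1$ for $j=1,\dots,J$, then $E\max_jW_j\le\log J$.
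\item[(C)] \emph{Hoeffding's lemma.} If $|W|\le1$ and $EW=0$, then $Ee^{tW}\le e^{t^2/2}$ for all real $t$.
\item[(D)] \emph{Local limit theorem.} If $S_n$ is a sum of $n$ i.i.d. lattice variables with maximal span $K$ and variance $v\in(0,\infty)$, then $\sqrt{2\pi nv}\,\max_xP[S_n=x]\to K$.
\end{enumerate}

\end{document}
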